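# Bound, virtual and resonant states in the $DD^*$ system via a complex momentum representation linear in the momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex momentum representation (CMR) has recently been combined with the Green's function method to describe $X(3872)$, $T_{cc}^+$, $Z_c(3900)$ and $G(3900)$. It is an eigenvalue problem for the energy, and its contour passes through the threshold near which these states lie. We recast the scattering equation exactly as an eigenvalue problem for the momentum, on a line that passes below the threshold. One matrix then gives the bound, virtual and resonant poles together, the full $S$–$D$ coupled $S$ matrix and the continuum level density. For the one-boson-exchange potential with monopole form factors, we prove that no spurious poles survive. With $N$ mesh points, simple poles and the $S$ matrix have errors $O((\ln N/N)^7)$, uniformly through threshold, and the threshold laws are preserved. We also prove that the usual level-density formula violates these laws for every $N$, and that its $S$-wave error cannot fall asymptotically below $e^{-23\sqrt N}$. With a Gaussian regulator, the new scheme reaches $e^{-cN^{2/3}}$. The construction extends to several thresholds.

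## I. Introduction

Since the discovery of the $X(3872)$ [1], many hadrons have been found that do not fit the conventional quark model. The $X(3872)$, $T_{cc}^+$ [2], $Z_c(3900)$ [3] and $G(3900)$ [4] all lie near the $DD^*$ or $D\bar D^*$ threshold, which makes them natural candidates for hadronic molecules.

One-boson-exchange (OBE) models have been applied to all four. Lin *et al.* [5] found the $X(3872)$ and $T_{cc}^+$ to be bound, the $Z_c(3900)$ to be virtual, and the $G(3900)$ to be a $P$-wave resonance. Wu *et al.* [6], with other couplings and a separate cutoff for each state, obtained three bound states and the resonance. The two pictures differ in the side of the threshold branch point on which a pole lies.

Such poles are conveniently found with the complex scaling method or the CMR [7,8]. The complex eigenvalues also give the continuum level density (CLD) and the phase shift [9], which Ref. [6] computed for the single $P$ wave. Guo, Liu and Wang [10] recently obtained poles and elastic amplitudes from one CMR diagonalization. Virtual states can be reached with contours that enter the third quadrant [11,12].

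All these methods diagonalize for $E=k^2/2\mu$. A given contour therefore exposes only one of the points $k$ and $-k$, and never a neighborhood of $k=0$. Exposing a virtual state hides the opposite part of the bound-state axis. Solving the subtracted integral equation [13] avoids this restriction, but it proceeds one energy at a time and needs a root search.

Eigenvalue problems linear in $k$ are known for potentials that vanish beyond a finite radius. They include Siegert pseudostates [14] and the resonant-state expansion [15], whose matrix has the same algebraic form as ours. Related expansions of the Green's function were studied by Lind [16]. Truncating an exponential tail, however, introduces additional poles [17].

In this work we construct a CMR that is linear in $k$ and needs no truncation in coordinate space. We prove its convergence for the potential of Ref. [6], including the tensor force and the cross diagrams. We have not found this construction, or such error bounds, in the literature. The results are analytic, and no numerical calculation is reported.

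Section II sets up the equation, and Sec. III derives the CLD and the $S$ matrix. Section IV states the error bounds and applies them to the $DD^*$ states. A summary follows in Sec. V, and the proofs are given in the appendices.

## II. Theoretical framework

With a monopole form factor at each vertex, the OBE potential of Ref. [6] is a finite sum of terms

$$
\frac{P(\vec s)}{\vec s^{\,2}+u^2}\left(\frac{\Lambda^2-u^2}{\vec s^{\,2}+\Lambda^2}\right)^2,\qquad \vec s=p\,\hat n\mp q\,\hat n' . \tag{1}
$$

The two signs refer to the direct and cross diagrams. Here $u$ is the effective mass of the exchanged meson, and $P$ is a spin-isospin matrix that is polynomial in $\vec s$ of degree at most two. Removing the contact term changes $P$ but preserves this form. The couplings are arbitrary, and the masses are real and positive unless stated otherwise.

Projection on $n$ coupled waves with orbital momenta $l_\alpha$ gives $V_{\alpha\beta}(p,q)$. We set

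$$
U_{\alpha\beta}(p,q)=\frac{\mu}{\pi^2}V_{\alpha\beta}(p,q)=U_{\beta\alpha}(q,p). \tag{2}
$$

Each projector is a spherical harmonic of degree $l_\alpha$ in $\hat n$, so

$$
U_{\alpha\beta}(-p,q)=(-1)^{l_\alpha}U_{\alpha\beta}(p,q),\qquad U_{\alpha\beta}=O(p^{l_\alpha}q^{l_\beta}). \tag{3}
$$

For $\operatorname{Im}k>0$, the Lippmann–Schwinger equation reads

$$
T(p,p';k)=U(p,p')+\int_0^\infty\! dq\,\frac{q^2\,U(p,q)\,T(q,p';k)}{k^2-q^2}, \tag{4}
$$

and $S(k)=1-i\pi k\,T(k,k;k)$. We write $D(k)$ for the Fredholm determinant of Eq. (4). Its zeros are the bound, virtual and resonant poles.

By Eq. (3), the product $U(p,q)T(q,p';k)$ is even in $q$. Moreover,

$$
\frac{q^2}{k^2-q^2}=g(k,q)+g(k,-q),\qquad g(k,q)=\frac{q}{2(k-q)} . \tag{5}
$$

The integral can therefore be taken over the whole real line with the weight $g$. This weight has a single pole. No second pole pinches the contour at $k=0$, so the contour can be moved off the threshold.

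Choose an angle $0\le\theta<\pi/2$ and two momenta $\gamma$ and $d$ such that

$$
0<d<\gamma,\qquad 2(\gamma+d)<m_\theta\equiv\min_u\operatorname{Re}(ue^{i\theta}). \tag{6}
$$

The minimum runs over the exchanged masses and $\Lambda$. In the static model, $m_\theta=m_\pi\cos\theta$. Define a line, a strip and a half-plane by

$$
\begin{aligned}
\mathcal L&=\{e^{-i\theta}(x-i\gamma):x\in\mathbb R\},\\
\Sigma&=\{p:|\operatorname{Im}(e^{i\theta}p)|\le\gamma+d\},\\
\Omega&=\{k:\operatorname{Im}(e^{i\theta}k)>d-\gamma\}.
\end{aligned}\tag{7}
$$

Appendix B shows that the analytic continuation of $T$ to $k\in\Omega$ and $p,p'\in\Sigma$ obeys

$$
T(p,p';k)=U(p,p')+\int_{\mathcal L}dq\,U(p,q)\,g(k,q)\,T(q,p';k). \tag{8}
$$

The determinant of Eq. (8) is the continuation of $D$. The half-plane $\Omega$ contains a disc around the threshold, the physical axis, all bound states, and all resonances with $\arg k>-\theta$.

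As $\theta$, $\gamma$ and $d$ vary, these half-planes and their images under $k\to-k^*$ fill the plane cut from $-im_\pi/2$ to $-i\infty$. This is the classical domain of analyticity for Yukawa forces [18].

The homogeneous form of Eq. (8) is linear in $k$:

$$
p\,\phi(p)+\frac p2\int_{\mathcal L}dq\,U(p,q)\,\phi(q)=k\,\phi(p).
$$

We discretize it with an odd number $N$ of equally spaced nodes,

$$
p_j=e^{-i\theta}(jh-i\gamma),\qquad |jh|\le K=\tfrac12(N-1)h ,
$$

all with weight $w=he^{-i\theta}$. With $z_j=\sqrt{wp_j/2}$, this gives the complex symmetric matrix

$$
A_{j\alpha,j'\beta}=p_j\,\delta_{jj'}\delta_{\alpha\beta}+z_j\,U_{\alpha\beta}(p_j,p_{j'})\,z_{j'} . \tag{9}
$$

We call its first term $A_0$ and its eigenvalues $\kappa_\nu$.

Several thresholds, such as $D^0\bar D^{*0}$ and $D^+D^{*-}$, can be treated in the same way. Let there be $t$ momenta $k_i^2=2\mu_i(E-E_i)$, and let $\Pi_i$ project on the corresponding waves. Replace $\mu$ in Eq. (2) by $\sqrt{\mu_\alpha\mu_\beta}$, and $k$ by $\sum_ik_i\Pi_i$. Let

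$$
M_i(E)=\begin{pmatrix}0&2\mu_i(E-E_i)\\1&0\end{pmatrix}
$$

act on the $i$th factor of $(\mathbb C^2)^{\otimes t}$. These matrices commute, and $M_i$ has eigenvectors $(\pm k_i,1)$ with eigenvalues $\pm k_i$. Hence

$$
\det\Big[\sum_iM_i(E)\otimes\Pi_i-1\otimes A\Big]=\prod_{\text{signs}}\det\Big[\sum_i(\pm k_i)\Pi_i-A\Big]. \tag{10}
$$

The matrix on the left is linear in $E$. One generalized eigenvalue problem thus treats all $2^t$ Riemann sheets, and the eigenvector identifies the sheet. A solution is kept when all its signed momenta lie in $\Omega$.

## III. Continuum level density and scattering phase shift

Since $w\,g(k,p_j)=z_j^2/(k-p_j)$, the determinant of the discretized Eq. (8) is

$$
D_N(k)=\frac{\det(k-A)}{\det(k-A_0)} . \tag{11}
$$

Its logarithmic derivative approximates $R=D'/D$ and requires only the eigenvalues:

$$
R_N(k)=\sum_\nu\frac1{k-\kappa_\nu}-n\sum_j\frac1{k-p_j}. \tag{12}
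$$

Let $\delta$ be the sum of the eigenphases. We use the standard relations [19]

$$
\det S=e^{2i\delta}=\frac{D(-k)}{D(k)},\qquad D(-k^*)=D(k)^* .
$$

For real $k>0$, the CLD $\Delta=\pi^{-1}d\delta/dE$ and the phase shift are then approximated by

$$
\Delta_N=-\frac{\mu}{\pi k}\operatorname{Im}R_N(k),\qquad
\delta_N(k)=\delta(0)-\operatorname{Im}\int_0^kR_N(k')\,dk' . \tag{13}
$$

Each eigenvalue contributes a Lorentzian in the momentum. A virtual state now has a term of its own, like a bound state or a resonance.

Because $k=0$ is an interior point of $\Omega$, we can expand there when $D(0)\ne0$. Define

$$
Z_r=\lim_{\substack{h\to0\\K\to\infty}}\Big(\sum_\nu\kappa_\nu^{-r}-n\sum_jp_j^{-r}\Big).
$$

The limit exists by Eq. (20) below. It gives $R=-\sum_{r\ge1}Z_rk^{r-1}$, and therefore

$$
\delta(k)-\delta(0)=-i\sum_{r\ \rm odd}\frac{Z_r}{r}k^r . \tag{14}
$$

In an $S$–$D$ system with nonzero scattering length, the second eigenphase is $O(k^5)$. Comparison with $k\cot\delta=-1/a_0+r_0k^2/2+\dots$ then yields

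$$
a_0=iZ_1,\qquad r_0=\frac23\Big(a_0+\frac{iZ_3}{a_0^2}\Big). \tag{15}
$$

In a $P$ wave, the threshold law gives the sum rule $Z_1=0$.

The CLD determines only $\det S$. The individual matrix elements, and hence the $S$–$D$ mixing angle, follow by solving the discretized Eq. (8):

$$
T_N(p,p';k)=U(p,p')+v(p)^T(k-A)^{-1}v(p'), \tag{16}
$$

where $v(p)_{j\alpha,\beta}=z_jU_{\alpha\beta}(p_j,p)$. We set $S_N(k)=1-i\pi k\,T_N(k,k;k)$. The resolvent in Eq. (16) is available at every $k$ once $A$ has been diagonalized.

## IV. Analytical results

We measure momenta in GeV, take $h\le d$ and $K\ge1$, and define

$$
\varepsilon_s=e^{-2\pi d/h}+K^{-s}. \tag{17}
$$

The following statements hold once $\varepsilon_1$ is small enough. The constants $C$ depend on the potential, the contour and the set of momenta considered, but not on $h$ or $K$. The proofs are in Appendix C.

**(i) Poles.** Take a bounded domain whose closure lies in $\Omega$ and whose boundary contains no zero of $D$. It contains exactly as many eigenvalues of $A$ as zeros of $D$, counted with multiplicity. For a simple zero $\kappa$, the nearby eigenvalue $\kappa^{(N)}$ satisfies

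$$
|\kappa^{(N)}-\kappa|\le C\varepsilon_7 . \tag{18}
$$

The same holds for several thresholds, in a local coordinate on the Riemann surface.

**(ii) $S$ matrix.** On every compact subset of $\Omega\cap\Sigma$ without zeros of $D$,

$$
|S_{N,\alpha\beta}(k)-S_{\alpha\beta}(k)|\le C\,|k|^{l_\alpha+l_\beta+1}\varepsilon_7 . \tag{19}
$$

For $\theta=0$, this covers any bounded range of physical energies. For $\theta>0$, it covers $k\sin\theta\le\gamma+d$.

**(iii) Level density.** On every compact subset of $\Omega$ without zeros of $D$,

$$
|R_N(k)-R(k)|\le C\varepsilon_2 . \tag{20}
$$

If $D$ has no zero on $[0,k_{\max}]$, the phase shift in Eq. (13) therefore has error $O(\varepsilon_2)$ on that whole interval, for any $\theta$. By Cauchy's formula, so do the sums for $Z_r$.

The choice $h=2\pi d/(7\ln N)$ gives $\varepsilon_7=O((\ln N/N)^7)$. The power comes only from the slow decay of the monopole form factor. If that factor is replaced by $e^{-(p^2+q^2)/\Lambda^2}$ and $\theta<\pi/4$, every $K^{-s}$ can be replaced by $e^{-cK^2}$. With $h=N^{-2/3}$, all three errors are then $O(e^{-cN^{2/3}})$.

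These bounds can be compared with the formula of Refs. [6,9]. For $N$ complex energies $E_\nu$ and $N$ free energies $E^0_\nu$, it has the form

$$
\delta^E_N=\text{const}-\sum_\nu\arg(E-E_\nu)+\sum_\nu\arg(E-E^0_\nu)\pmod\pi . \tag{21}
$$

The following limitation is proved in Appendix D. It holds for any basis, contour and quadrature.

**(iv) Limits of the energy-plane formula.** Suppose that $D(0)\ne0$ and $\tan\delta\sim ck^{2l+1}$ with $c\ne0$. For every $N$, the ratio of the cross section from Eq. (21) to the exact one tends to $0$ or $\infty$ as $k\to0$. For $l=0$, any $k_0>0$ and all large $N$,

$$
\sup_{0<k\le k_0}|\delta^E_N-\delta|\ge e^{-23\sqrt N}, \tag{22}
$$

with the difference taken modulo $\pi$.

The failure of the threshold law is confined to a region that shrinks as $N$ grows, but it never disappears. By contrast, Eq. (19) makes the *relative* error of the cross section uniformly small down to $k=0$. For Gaussian regulators, the new scheme also converges strictly faster in the $S$ wave than any formula of type (21).

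We now turn to the states of Ref. [6], where $\mu=968$ MeV and $m_\pi=138$ MeV. The values $\theta=60^\circ$, $\gamma=24$ MeV and $d=10$ MeV satisfy Eq. (6). Table I shows that this single contour covers all four states.

**Table I.** Pole energies quoted from Ref. [6], each at its own cutoff, with their momenta and distances above $\mathcal L$ (in MeV). A point lies in $\Omega$ if its distance exceeds $d=10$ MeV.

| State | $E$ | $\kappa$ | Distance |
|---|---|---|---|
| $X(3872)$ | $-5.031$ | $98.7i$ | 73.3 |
| $T_{cc}^+$ | $-0.273$ | $23.0i$ | 35.5 |
| $Z_c(3900)$ | $-0.085$ | $12.8i$ | 30.4 |
| $G(3900)$ | $4.25-18.85i$ | $151.1-120.8i$ | 94.4 |
| $G(3900)$, start of trajectory | $-7.73-21.14i$ | $119.6-171.1i$ | 42.0 |
| Threshold | $0$ | $0$ | 24 |
| A virtual state | $-y^2/2\mu$ | $-iy$ | $24-y/2$ |

The $Z_c(3900)$ pole can thus be followed on a fixed mesh through $k=0$ and onto the virtual-state axis as the attraction is weakened. In Ref. [6], the $G(3900)$ trajectory ends by merging with the continuum eigenvalues. Here the continuum stays 24 MeV from the threshold. Statement (i) continues to apply when the pole meets its mirror image at $k=0$.

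The momentum variable also gives a separation of resonance and background that vanishes at threshold. A pole $\kappa=x-iy$ and its mirror image contribute the familiar two-pole phase

$$
\tan\delta_R=\frac{2yk}{|\kappa|^2-k^2}. \tag{23}
$$

The resonance term of Ref. [6] instead equals $77^\circ$ at threshold for the $G(3900)$, and this must be canceled by the continuum terms. For the same pole, Eq. (23) starts from zero with slope $2y/|\kappa|^2=1.27$ fm. The sum rule $Z_1=0$ then fixes the initial slope of the background $\delta-\delta_R$ at $-1.27$ fm, independently of the contour.

The effective pion mass may also be imaginary. For the masses of Ref. [6],

$$
u^2=m_\pi^2-(m_{D^*}-m_D)^2-i0
$$

gives $u=-i|u|$ with $|u|=29$ MeV, so that $\operatorname{Re}(ue^{i\theta})=|u|\sin\theta$. Statements (i) and (ii) remain valid for $\theta>0$. If $\tan\theta\ge m_\sigma/|u|$, then $m_\theta=m_\sigma\cos\theta$. Suitable $\gamma$ and $d$ then expose any point of the negative imaginary axis above $-im_\sigma/2$. This reaches 32 MeV below threshold for $m_\sigma=500$ MeV.

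Finally, the construction can be checked on the Yamaguchi potential [20],

$$
U=-\frac{\lambda}{(p^2+\beta^2)(q^2+\beta^2)},
$$

with $\theta=0$ and $2\gamma<\beta$. Closing $\mathcal L$ in the lower half-plane gives the known determinant

$$
D(k)=1+\frac{\pi\lambda}{4\beta(k+i\beta)^2}.
$$

Its zero $i(\sqrt{\pi\lambda/4\beta}-\beta)$ passes smoothly from a bound to a virtual state. For $K=\infty$ and real $k$, Poisson summation gives

$$
D_N-D=-\frac{i\pi\lambda k}{(k^2+\beta^2)^2}\frac{\zeta}{1-\zeta}+O\big(h^{-1}e^{-2\pi(\beta-\gamma)/h}\big),\qquad \zeta=e^{2\pi i(k+i\gamma)/h}.
$$

The exponent of the leading error is set by the distance from $k$ to $\mathcal L$, and nothing deteriorates at threshold.

## V. Summary

We have turned the CMR into an eigenvalue problem for the momentum, with a continuum that avoids the threshold. This extends the unified description of Ref. [6] to virtual states, to the full coupled-wave $S$ matrix and to several thresholds. We proved convergence for the OBE potential, with no spurious poles and with the correct threshold laws. No finite energy-plane level-density formula can reproduce these laws.

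The error constants have not been evaluated, and we make no claim about running times at moderate $N$. The potential must be independent of energy. Poles on the left-hand cut are not reached, and this includes the deep virtual $Z_c(3900)$ pole found with a static pion in Ref. [5]. Locating the $Z_c(3900)$ at the cutoff fixed by the $X(3872)$ remains a numerical task, for which Eq. (9) can be used directly.

## Appendix A: Bound on the kernel

Put $b=\gamma+d$ and $\langle p\rangle^2=1+[\operatorname{Re}(e^{i\theta}p)]^2$. Take $p,q\in\Sigma$, and let $x$ and $y$ be the real parts of $e^{i\theta}p$ and $e^{i\theta}q$. Then

$$
e^{i\theta}\vec s=\vec a+i\vec c,\qquad \vec a=x\hat n\mp y\hat n',\qquad|\vec c|\le2b .
$$

The number $W=e^{2i\theta}\vec s^{\,2}$ obeys $|W|\le a^2+c^2$ and $\operatorname{Re}W=a^2-c^2$. Hence $|W|-\operatorname{Re}W\le8b^2$.

A denominator in Eq. (1) vanishes at $W_0=-(ue^{i\theta})^2$, where

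$$
|W_0|-\operatorname{Re}W_0=2[\operatorname{Re}(ue^{i\theta})]^2\ge2m_\theta^2 .
$$

The function $|W|-\operatorname{Re}W$ has Lipschitz constant 2, so $|W-W_0|\ge m_\theta^2-4b^2>0$. We also have $|W-W_0|\ge a^2-4b^2-|u|^2$. Each denominator is therefore bounded below by a positive multiple of $1+a^2$.

It follows that $U$ is analytic on $\Sigma\times\Sigma$ and that expression (1) is bounded by $C(1+a^2)^{-2}$. The projectors are bounded, and

$$
\frac12\int_{-1}^1\frac{d\tau}{(1+x^2+y^2-2xy\tau)^2}=\frac1{[1+(x-y)^2][1+(x+y)^2]} .
$$

One bracket is at least $1+x^2$. The other is at least $(1+x^2)/[2(1+y^2)]$. Thus

$$
|U_{\alpha\beta}(p,q)|\le M\,\frac{\langle q\rangle^2}{\langle p\rangle^4}, \tag{A1}
$$

and the same bound holds with $p$ and $q$ interchanged on the right.

## Appendix B: Deformation of the contour

For an integration measure $d\nu$, Fredholm's solution is $T=\mathcal D/D$, where

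$$
D=\sum_{m\ge0}\frac{(-1)^m}{m!}\sum_{\alpha_1,\dots,\alpha_m}\int\det\big[U_{\alpha_i\alpha_j}(q_i,q_j)\big]\prod_{i=1}^md\nu(q_i). \tag{B1}
$$

The minor $\mathcal D_{\alpha\beta}(p,p')$ is the same series with each determinant bordered by a first row $(\alpha,p)$ and a first column $(\beta,p')$.

Extract $\langle q_i\rangle^{-4}$ from each row and $\langle q_j\rangle^2$ from each column. By Eq. (A1) and Hadamard's inequality, the plain and bordered determinants are bounded by

$$
m^{m/2}M^m\prod_i\langle q_i\rangle^{-2},\qquad
(m+1)^{(m+1)/2}M^{m+1}\frac{\langle p'\rangle^2}{\langle p\rangle^4}\prod_i\langle q_i\rangle^{-2}. \tag{B2}
$$

Both series therefore converge whenever $\int\langle q\rangle^{-2}|d\nu|$ is finite. Where $D\neq0$, Fredholm's relations give

$$
T=U+\int UT\,d\nu=U+\int TU\,d\nu .
$$

Start from the measure of Eq. (4), with $0<\arg k<\pi-\theta$ and small $p,p'$. We transform each term in three steps.

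1. Each $q_i$ appears in one row and one column, so the determinants are even in $q_i$. By Eq. (5), we may use $d\nu=g(k,q)\,dq$ on $\mathbb R$.
2. Set $q_i=\xi x_i$, with $x_i$ real and $-\theta\le\arg\xi\le0$. These lines avoid $k$, and Appendix A applies uniformly at the intermediate angles. The integral is analytic in $\xi$ and independent of $|\xi|$, so it is constant. This rotates all contours to $e^{-i\theta}\mathbb R$.
3. Shift the contours to $\mathcal L$ one at a time. They stay inside $\Sigma$ and below $k$, so Cauchy's theorem and Eq. (B2) apply.

The resulting series are analytic for $k\in\Omega$ and $p,p'\in\Sigma$. This proves Eq. (8).

The same steps apply to complex masses with $\operatorname{Re}u>0$ that satisfy Eq. (6). The final series are analytic in $u$ wherever Eq. (6) holds, so they also give the boundary value at $u=-i|u|$.

## Appendix C: Error estimates

We follow Bornemann's approach of applying quadrature directly to the Fredholm series [21]. Define

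$$
\mathcal E[F]=\int_{\mathcal L}F\,dq-w\sum_jF(p_j).
$$

We use Theorem 5.1 of Ref. [22]. Suppose $F$ is analytic and decays uniformly in a strip of half-width $d$, and its $L^1$ norm is at most $B_0$ on each line in the strip. Then the infinite trapezoidal sum has error at most $2B_0/(e^{2\pi d/h}-1)$.

Adding the omitted nodes beyond $K$, we obtain for $s>0$

$$
|F(q)|\le B\langle q\rangle^{-s-1}\quad\Longrightarrow\quad|\mathcal E[F]|\le CB\,\varepsilon_s . \tag{C1}
$$

Here the hypothesis is required within distance $d$ of $\mathcal L$. That strip lies in $\Sigma$. For $k$ in a compact subset of $\Omega$, we have $|g|\le C$ and $|\partial_kg|\le C/\langle q\rangle$ on it.

**Determinant.** The functions $D_N$ and $T_N$ are given by the series of Appendix B with the discrete measure $w\sum_jg(k,p_j)\delta_{p_j}$. In the $m$th term of Eq. (B1), replace the integrals by sums one at a time. By Eqs. (B2) and (C1), that term changes by at most $m\,m^{m/2}C^m\varepsilon_1/m!$. Summing over $m$ gives

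$$
|D_N-D|\le C\varepsilon_1 . \tag{C2}
$$

By Eq. (11), the zeros of $D_N$ in $\Omega$ are the eigenvalues of $A$ there. Rouché's theorem proves the counting statement in (i).

**Amplitude.** On a compact set without zeros of $D$, Eqs. (B2) and (C2) give

$$
|T(p,p')|,\ |T_N(p,p')|\le C\langle p'\rangle^2\langle p\rangle^{-4}, \tag{C3}
$$

and likewise with $p$ and $p'$ interchanged on the right. Consider

$$
\int_{\mathcal L}dq\;w\sum_jT(p,q)\,g(k,q)\,U(q,p_j)\,g(k,p_j)\,T_N(p_j,p').
$$

Performing the sum first gives $\int TgT_N-(T-U)$. Performing the integral first gives $w\sum TgT_N-(T_N-U)$. Equating them yields the exact identity

$$
(T-T_N)(p,p')=\mathcal E\big[T(p,\cdot)\,g\,T_N(\cdot,p')\big]. \tag{C4}
$$

By Eq. (C3), the integrand is at most $C\langle p\rangle^2\langle p'\rangle^2\langle q\rangle^{-8}$. Therefore

$$
|(T-T_N)(p,p')|\le C\langle p\rangle^2\langle p'\rangle^2\varepsilon_7 . \tag{C5}
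$$

By Eq. (3), the $\alpha\beta$ entries of both amplitudes contain the factor $p^{l_\alpha}p'^{\,l_\beta}$. Divide by it, apply the maximum principle in each variable on the disc of radius $b$, and set $p=p'=k$. This proves (ii).

**Level density.** Differentiating Eq. (B1) gives

$$
R(k)=-\int_{\mathcal L}dq\,\operatorname{tr}T(q,q;k)\,\partial_kg(k,q), \tag{C6}
$$

and the corresponding sum for $R_N$. Thus

$$
R_N-R=\mathcal E\big[\operatorname{tr}T(q,q)\,\partial_kg\big]+w\sum_j\operatorname{tr}(T-T_N)(p_j,p_j)\,\partial_kg(k,p_j).
$$

The first integrand is $O(\langle q\rangle^{-3})$ and contributes $O(\varepsilon_2)$.

For $p'=p$, Eq. (C3) bounds the integrand in Eq. (C4) by both $C\langle p\rangle^{-2}\langle q\rangle^{-2}$ and $C\langle p\rangle^4\langle q\rangle^{-8}$. Their geometric mean with weights $5/6$ and $1/6$ is $C\langle p\rangle^{-1}\langle q\rangle^{-3}$. The second term is therefore at most

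$$
C\varepsilon_2\,h\sum_j\langle p_j\rangle^{-2}=O(\varepsilon_2).
$$

This proves (iii).

**Pole positions.** At a simple zero $\kappa$, the function $R$ has residue 1. By Eq. (C6), some entry of $T(p,p';k)$ at fixed $p,p'$ then has a residue $\rho\ne0$.

Take a small circle around $\kappa$. Inside it, the same entry of $T_N$ has at most one simple pole, at $\kappa^{(N)}$, with residue $\rho_N$. Integrate $T_N-T$ and $(k-\kappa)(T_N-T)$ around the circle. Equation (C5) gives

$$
\rho_N-\rho=O(\varepsilon_7),\qquad(\kappa^{(N)}-\kappa)\rho_N=O(\varepsilon_7).
$$

This proves Eq. (18).

**Extensions.** The variable $k$ enters these estimates only through the bounds on $g$. For several thresholds, each wave carries its own $g(k_i,q)$, and the argument is unchanged in a local coordinate.

For the Gaussian regulator, Appendix A shows that the unregulated kernel is bounded on $\Sigma\times\Sigma$. When $\theta<\pi/4$, each row and column then carries a factor $e^{-c\langle q\rangle^2}$. The omitted tail in Eq. (C1) becomes $O(e^{-cK^2})$.

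## Appendix D: The energy-plane formula

Up to a constant phase, Eq. (21) is minus the argument of the polynomial $\prod_\nu(E-E_\nu)(E-E_\nu^{0*})$. Hence $\tan\delta_N^E=Q(k^2)$, where $Q$ is a real rational function of degree at most $2N$, unless $\delta_N^E\equiv\pi/2$.

Consequently, $\sin^2\delta^E_N$ either vanishes identically or behaves as $k^{4j}$ for an integer $j\ge0$. The exact behavior is $k^{4l+2}$. This proves the first part of (iv).

For $l=0$, Eq. (14) gives $\tan\delta=kf(k^2)$, with $f$ analytic near zero and $f(0)\ne0$. Decrease $k_0$ until $f$ and $1/f$ are analytic for $|k|\le2k_0$, and $|\delta|<\pi/8$ modulo $\pi$ on $[0,k_0]$.

Let $\eta$ be the supremum in Eq. (22). We may assume $\eta<\pi/8$, and then

$$
\big|Q(k^2)-|k|f(k^2)\big|\le2\eta\qquad\text{on }[-k_0,k_0].
$$

Let $P_N$ be the Taylor polynomial of $1/f$ of degree $N$ in $k^2$. Its error on this interval is $O(4^{-N})$, so

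$$
\big|Q(k^2)P_N(k^2)-|k|\big|\le C(\eta+4^{-N}).
$$

The product $QP_N$ is rational in $k$ of degree at most $6N$. Newman's theorem [23] states that, for $m\ge5$, every rational function of degree at most $m$ differs from $|x|$ by at least $\tfrac12e^{-9\sqrt m}$ somewhere on $[-1,1]$. Therefore

$$
\eta+4^{-N}\ge c\,e^{-9\sqrt{6N}} .
$$

Since $9\sqrt6<23$, Eq. (22) follows for large $N$.
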